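\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof for a family of $m$-ovoids of the hyperbolic quadrics $\cQ^+(7,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Pavese and Zou on $(q^2+q+1)$-ovoids of $\cQ^+(7,q)$, $q\equiv1\pmod 3$, is proved by a double count inside an arbitrary generator, using only linear algebra. The same count settles their conjecture on $(q^2+q+1)$-ovoids of $\cQ(8,q)$.
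\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Throughout, $\F_q$ is the field with $q$ elements. A non-singular quadratic form on an $\F_q$-vector space $V$ determines a polar space in $\PG(V)$. Its {\it points} are the singular one-dimensional subspaces of $V$, and its {\it generators} are the maximal totally singular subspaces. We deal with the hyperbolic quadric $\cQ^+(7,q)$ and the parabolic quadric $\cQ(8,q)$. In both, the generators have vector space dimension $4$.

Point sets meeting all generators in the same number $m$ of points are known as $m$-ovoids. They go back to Thas \cite{Thas89} for generalized quadrangles and to Shult and Thas \cite{ST94} for higher rank. Bamberg, Kelly, Law and Penttila \cite{BKLP07} studied them through their intersections with tangent hyperplanes, and we refer to their paper for the basic theory.

The obvious $(q^2+q+1)$-ovoids of $\cQ^+(7,q)$ are its non-singular hyperplane sections. For $q\equiv1\pmod3$, Pavese and Zou \cite{PZ} found one that spans $\PG(7,q)$ and admits $\PGL(3,q)$. It is a union $\cO$ of planes attached to a thin generalized hexagon, whose embedding was studied by Thas and Van Maldeghem \cite{TV}. Their proof determines the five orbits of $\PGL(3,q)$ on the quadric, with the help of irreducibility criteria for cubic polynomials in odd and in even characteristic. For each orbit it then finds the lines of the hexagon in a tangent hyperplane and counts the points of $\cO$ in that hyperplane.

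In this paper, we count the points of $\cO$ in a generator instead. A generator is a four-dimensional space of $3\times3$ matrices, so every point of $\PG(2,q)$ is annihilated by some non-zero matrix in it. This is where the number $q^2+q+1$ comes from. The matrices of rank one disturb the count on both sides, and their contributions cancel. All generators are treated alike, and no orbit classification, theory of hexagons or distinction of characteristic is needed. The count is carried out in Section~\ref{sec_pre}, and the theorem \cite[Theorem 3.3]{PZ} is deduced in Section~\ref{sec_main}. Section~\ref{sec_concl}, on which the proof does not depend, discusses related work and proves \cite[Conjecture 4.2]{PZ}.

We work with the following definition. The equivalent condition on tangent hyperplanes adopted in \cite[Definition 1.1]{PZ} is also verified in Theorem~\ref{main}.

\begin{definition}
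\textup{A set of points of a polar space is an {\it $m$-ovoid} if every generator contains exactly $m$ of its points.}
\end{definition}

\section{Preliminaries}\label{sec_pre}

\subsection{Matrices of order three}
Let $M$ be the space of $3\times3$ matrices over $\F_q$, with identity $I$ and matrix units $E_{ij}$. The {\it rank} of a point $\langle X\rangle$ of $\PG(M)$ is the rank of $X$. For $X=(x_{ij})\in M$ let
\[
Q(X)=\sum_{i<j}(x_{ii}x_{jj}-x_{ij}x_{ji})
\]
be the sum of the principal $2\times2$ minors. This quadratic form vanishes on matrices of rank one, and in every characteristic
\begin{align}
\det(tI-X)&=t^3-\tr(X)\,t^2+Q(X)\,t-\det X,\label{charpoly}\\
Q(X+Y)&=Q(X)+Q(Y)+\tr(X)\tr(Y)-\tr(XY).\label{polar}
\end{align}
For a subspace $W$ of $M$ put
\[
W^*=\{Y\in M:\ \tr(XY)=0\text{ for all }X\in W\}.
\]
The bilinear form $\tr(XY)$ is non-degenerate on $M$, so $\dim W^*=9-\dim W$.

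\subsection{A double count}

\begin{lemma}\label{count}
Let $W$ be a four-dimensional subspace of $M$ such that $W$ and $W^*$ contain the same matrices of rank one. Then $\PG(W)$ has exactly $q^2+q+1$ points of rank at most $2$.
\end{lemma}

\begin{proof}
For a non-zero column vector $v\in\F_q^3$, put $Wv=\{Xv: X\in W\}$ and
\[
K_v=\{X\in W:\ Xv=0\},\qquad L_v=\{X\in W:\ \operatorname{im}X\subseteq\langle v\rangle\}.
\]
Then $\dim K_v=4-\dim Wv$. The matrices with image in $\langle v\rangle$ are the products $vf$, with $f$ a row vector. By hypothesis, $vf\in W$ if and only if $vf\in W^*$. Since $\tr(Xvf)=fXv$, this happens exactly when $f$ annihilates $Wv$. Hence $\dim L_v=3-\dim Wv=\dim K_v-1$, and so
\begin{equation}\label{local}
|\PG(K_v)|=q\,|\PG(L_v)|+1.
\end{equation}
Let $n_i$ be the number of points of rank $i$ in $\PG(W)$, and sum \eqref{local} over the points $\langle v\rangle$ of $\PG(2,q)$. On the left, a point of rank $1$, $2$ or $3$ is counted $q+1$, $1$ or $0$ times, respectively. The sets $\PG(L_v)$ on the right partition the points of rank one. Therefore
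\[
(q+1)n_1+n_2=qn_1+(q^2+q+1),
\]
that is, $n_1+n_2=q^2+q+1$.
\end{proof}

\section{The main theorem}\label{sec_main}

Let $q\equiv1\pmod3$. We first recall the construction of \cite{PZ}. Let $V$ be the space of matrices of trace zero. Since $V^*=\langle I\rangle$ and $\tr(I)=3\neq0$, the form $Q$ is non-singular on $V$ by \eqref{polar}. If $\omega\in\F_q$ has multiplicative order $3$, the upper triangular matrices whose diagonal is a multiple of $(1,\omega,\omega^2)$ form a totally singular four-dimensional subspace. Thus $Q=0$ is a hyperbolic quadric $\cQ^+(7,q)$ of $\PG(V)$. It is the quadric of \cite{PZ}, where the equation is written as $-Q=0$.

The points of the thin hexagon $\Gamma$ are the points of rank one in $\PG(V)$, that is, the points $\langle vf\rangle$ with $v$ a non-zero column, $f$ a non-zero row and $fv=0$. Its lines are obtained by fixing $\langle v\rangle$ or fixing $\langle f\rangle$. Write $\pi_x$ for the plane spanned by the two lines through the point $x$ of $\Gamma$. The set in question is
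\[
\cO=\bigcup_{x\in\Gamma}\pi_x.
\]
Conjugation by $\GL(3,q)$ preserves $V$, $Q$ and $\Gamma$, so $\cO$ admits $\PGL(3,q)$. The next description of $\cO$ is drawn from the list of orbits in \cite[Remark 3.2]{PZ}; we prove it directly.

\begin{lemma}\label{nilp}
The set $\cO$ is the set of points of $\cQ^+(7,q)$ of rank at most $2$.
\end{lemma}

\begin{proof}
Let $x=\langle vf\rangle$ be a point of $\Gamma$. In a basis which starts with $v$ and whose first two vectors span $\ker f$, we have $x=\langle E_{13}\rangle$. The two lines through $x$ are then $\langle E_{12},E_{13}\rangle$ and $\langle E_{13},E_{23}\rangle$, and they span the strictly upper triangular matrices. So $\cO$ consists of the points $\langle X\rangle$ with $X$ conjugate to a strictly upper triangular matrix, that is, with $X$ nilpotent. By \eqref{charpoly}, this means $\tr(X)=Q(X)=\det X=0$.
\end{proof}

\begin{theorem}[Pavese and Zou]\label{main}
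For every prime power $q\equiv1\pmod3$, the set $\cO$ is a $(q^2+q+1)$-ovoid of $\cQ^+(7,q)$. The tangent hyperplane $P^\perp$ at a point $P$ of the quadric satisfies
\[
|P^\perp\cap\cO|=\begin{cases}
q^4+q^3+q^2+q+1,&\text{if }P\in\cO,\\
(q^2+1)(q^2+q+1),&\text{if }P\notin\cO.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $W$ be a generator. The five-dimensional space $W^*$ contains $W$, by \eqref{polar}, and it contains $I\notin W$. Hence $W^*=W\oplus\langle I\rangle$. For $X\in W$ and $c\in\F_q$, equation \eqref{polar} gives
\[
Q(X+cI)=3c^2,
\]
so $X+cI$ can have rank one only if $c=0$. Thus $W$ and $W^*$ contain the same matrices of rank one. By Lemmas~\ref{count} and~\ref{nilp}, $W$ contains exactly $q^2+q+1$ points of $\cO$.

The second assertion follows by the usual count (cf.\ \cite{BKLP07}). A point of $\cQ^+(7,q)$ lies in $2(q+1)(q^2+1)$ generators and a line of $\cQ^+(7,q)$ lies in $2(q+1)$, these being the numbers of generators of $\cQ^+(5,q)$ and $\cQ^+(3,q)$ \cite[Chapter 1]{HT16}. Put $\varepsilon=|\{P\}\cap\cO|$. Counting the pairs formed by a generator through $P$ and a point of $\cO\setminus\{P\}$ in it, we get
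\[
|P^\perp\cap\cO|-\varepsilon=(q^2+1)(q^2+q+1-\varepsilon).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec_concl}

\subsection{Related work}
The space $W^*$ is, up to transposition, the dual of $W$ as a rank-metric code. Lemma~\ref{count} amounts to a special case of the first moment of Delsarte's MacWilliams identities \cite{Del78}, and its proof is the double count of Ravagnani \cite[Lemma 28 and Theorem 31]{Rav16} in that case. What we add is the observation that a generator and its dual have the same matrices of rank one, so that this one identity determines $n_1+n_2$.

Hyperplane sections of the set of nilpotent matrices can also be approached through Springer's computation of the Fourier transform of the nilpotent cone of a finite reductive Lie algebra \cite{Spr80}. We make no use of that result.

\subsection{$m$-ovoids in $\cQ(8,q)$}
On the basis of computations for $q=3,4,5$, Pavese and Zou conjectured that, for all $q>2$, some $(q^2+q+1)$-ovoid of $\cQ(8,q)$ lies in no hyperplane \cite[Conjecture 4.2]{PZ}. We are not aware of an earlier proof. The conjecture follows from Lemma~\ref{count} once $Q$ is suitably modified.

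Let $q>2$ be any prime power. Choose $\lambda\in\F_q$ such that $t^2-t+\lambda$ is irreducible over $\F_q$ and $3\lambda\ne1$. This is possible: the map $t\mapsto t-t^2$ omits $\lfloor q/2\rfloor$ values, and the condition $3\lambda\neq1$ excludes at most one of them, and none if $q=3$. Note that $\lambda\ne0$. Put
\[
Q_\lambda(X)=Q(X)-\lambda\tr(X)^2,\qquad X\in M.
\]

\begin{theorem}\label{parabolic}
The equation $Q_\lambda=0$ defines a parabolic quadric $\cQ(8,q)$ of $\PG(M)$. Its points of rank at most $2$ form a $(q^2+q+1)$-ovoid $\cM$, which admits $\PGL(3,q)$ and spans $\PG(M)$.
\end{theorem}

\begin{proof}
By \eqref{polar}, the polar form of $Q_\lambda$ is
\[
B(X,Y)=(1-2\lambda)\tr(X)\tr(Y)-\tr(XY).
\]
A matrix $X$ in its radical equals $(1-2\lambda)\tr(X)I$, and so is scalar. Now $Q_\lambda(I)=3(1-3\lambda)$ and $B(I,E_{11})=2(1-3\lambda)$ are not both zero. Hence the radical contains no non-zero singular vector, and $Q_\lambda$ is non-singular. Conjugation preserves $Q_\lambda$ and rank, so $\cM$ admits $\PGL(3,q)$.

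Let $W$ be a generator and $R$ a matrix of rank one, so that $Q_\lambda(R)=-\lambda\tr(R)^2$. By Lemma~\ref{count}, $\cM$ is a $(q^2+q+1)$-ovoid provided that $R\in W$ is equivalent to $R\in W^*$.

If $\tr(R)=0$, then $Q_\lambda(R)=0$ and $B(X,R)=-\tr(XR)$ for all $X$. The equivalence follows, since $W$ is a maximal totally singular subspace.

If $\tr(R)\ne0$, then $Q_\lambda(R)\neq0$, so $R\notin W$. After scaling $R$ and conjugating both $R$ and $W$, we may take $R=E_{33}$. Then $R\in W^*$ would put $W$ in the hyperplane $x_{33}=0$. On this hyperplane, with $s=x_{11}+x_{22}$,
\[
-Q_\lambda(X)=(x_{11}^2-x_{11}s+\lambda s^2)+x_{12}x_{21}+x_{13}x_{31}+x_{23}x_{32}.
\]
This form is elliptic by the choice of $\lambda$, so it has no totally singular subspace of dimension $4$. Hence $R\notin W^*$.

Finally, $\cM$ contains the points represented by $E_{ij}$ and $E_{ii}-E_{ij}+E_{ji}-E_{jj}$ for $i\ne j$, and these matrices span the hyperplane of trace zero. It also contains the point represented by $E_{11}-\lambda E_{12}+E_{21}$, which has trace $1$. So $\cM$ spans $\PG(M)$.
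\end{proof}

All parabolic quadrics of $\PG(8,q)$ are projectively equivalent, so Theorem~\ref{parabolic} proves the conjecture. For $q\equiv1\pmod3$, the section of $\cM$ by the hyperplane of trace zero is $\cO$, and the last paragraph of the proof also shows that $\cO$ spans $\PG(7,q)$.

\end{document}
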